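\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\nb}{\mathrm{nb}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title{Minimax Wasserstein rates for probabilistic graphical models\\ on arbitrary directed acyclic graphs}
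\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distribution on $[0,1]^d$ cannot in general be estimated from $n$ samples at a Wasserstein rate faster than $n^{-1/d}$. We determine, for every directed acyclic graph, how much is gained by knowing that the distribution factorizes along the graph. Contrary to what earlier lower bounds suggested, the factorization alone can remove the curse of dimensionality, with no regularity of any kind. The dimension $d$ is replaced by the largest total dimension $D$ of the nodes that share an ancestor with one given node. For connected graphs with $5\le D<d$, the minimax risk has the exact order $(\log n/n)^{1/D}$. We also find the minimax exponent of every graph when the kernels are Wasserstein-Lipschitz. It is given by the local dimension of Bartl and Eckstein if no node is scalar. Otherwise it involves a cut problem among the ancestors of a node. For example, a scalar Markov chain of length $K\ge3$ has the rate $n^{-(K-1)/(3K-4)}$.
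\end{abstract}

\section{Introduction}

High-dimensional distributions can be learned from samples of moderate size only under structural assumptions. One of the most common is a list of conditional independences encoded by a graph. Bartl and Eckstein \cite{BE} asked what this assumption is worth for estimation in Wasserstein distance. They proved fast rates when the kernels of the model are Lipschitz, and showed for several families of graphs that nothing is gained without such regularity. They left two problems open: to find the rate of a general graph without regularity, and to decide whether their rate for Wasserstein-Lipschitz kernels is optimal. This paper finds the minimax exponent in both problems, for all graphs.

\subsection{Setting and summary of the main results}

\subsubsection{General learning setting}

Equip $\X=[0,1]^d$ with the maximum norm, and let $\W$ be the associated first order Wasserstein distance on the set $\Pc(\X)$ of probability measures. The minimax risk of a class $\mathcal Q\subseteq\Pc(\X)$ is
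\[
V_{\mathcal Q}(n):=\inf_{E_n}\sup_{\mu\in\mathcal Q}\int\W(\mu,E_n)\,d\mu^{\otimes n},
\]
where $E_n$ ranges over the measurable maps $\X^n\to\Pc(\X)$. For $\mathcal Q=\Pc(\X)$ and $d\ge3$ it has order $n^{-1/d}$, see \cite{Dudley,CNR}. We assume $n\ge3$ throughout.

\subsubsection{Probabilistic graphical models}

Let $G$ be a directed acyclic graph on $\{1,\dots,K\}$ whose edges point from smaller to larger nodes. Node $k$ carries a variable in $\X_k=[0,1]^{d_k}$, where $d_k\ge1$ and $\sum_kd_k=d$. We write $d_I=\sum_{k\in I}d_k$, and $\pa(k)$ for the parents of $k$. The model of $G$ is
\[
\Pc_G:=\Big\{\mu\in\Pc(\X):\ \mu(dx)=\prod_{k=1}^K\mu(dx_k\mid x_{\pa(k)})\Big\}.
\]
A \emph{root} is a node without parents. Every node counts as its own ancestor, and $\an(k)$ denotes the ancestors of $k$ other than $k$.

\subsubsection{Sharp rates without continuous kernels}

By \cite[Section 4]{BE}, the rate for $\Pc_G$ is still $n^{-1/d}$ if $G$ has one root, or if $G$ consists of roots with one common child. This is taken there as evidence that a graph helps only in combination with quantitative continuity. The zigzag
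\begin{equation}\label{eq:zigzag}
1\to2\leftarrow3\to4\leftarrow5\to6\leftarrow7
\end{equation}
is singled out as an open case. The general answer is governed by
\[
\nb(k):=\{l:\ l\text{ and }k\text{ have a common ancestor}\},\qquad D:=\max_k d_{\nb(k)}.
\]
Note that $D=d$ exactly when some node descends from all roots. The risk of a disconnected graph lies between the maximum and the sum of the risks of its components, so it suffices to treat connected graphs. Our main result is the following.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every connected $G$ with $d\ge3$, the following hold.
\begin{enumerate}
\item[(i)] If $D=d$, then $c\,n^{-1/d}\le V_{\Pc_G}(n)\le C\,n^{-1/d}$.
\item[(ii)] If $5\le D<d$, then
\[
c\Big(\frac{\log n}{n}\Big)^{1/D}\le V_{\Pc_G}(n)\le C\,K^{6/5}\Big(\frac{\log n}{n}\Big)^{1/D}.
\]
\item[(iii)] The only remaining case is $\bullet\to\bullet\leftarrow\bullet\to\bullet\leftarrow\bullet$ with all $d_k=1$. Here $D=4$, and the bounds in (ii) hold with an additional factor $\log n$ on the right.
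\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound in (i) is the classical one for the empirical measure, and follows from \eqref{eq:dyadic} with $\eta=\lfloor\log_2(n)/d\rfloor$. For the rest, combine Theorems \ref{thm:upper} and \ref{thm:lower} with Lemma \ref{lem:small}.
\end{proof}

With scalar nodes, the graph \eqref{eq:zigzag} therefore has the rate $(\log n/n)^{1/5}$. So does every longer zigzag, however large $d$ is. The kernels may be discontinuous and the measures singular. The empirical measure cannot attain this rate, since $\Pc_G$ contains the uniform distribution. For connected graphs with $d\le2$, the risk equals that of $\Pc(\X)$ by Proposition \ref{prop:equal}.

The proof identifies $\Pc_G$, for statistical purposes, with a latent variable model that has one hidden source for each root. We show that on a grid of width $1/m$, every law of this model can be approximated using $O(m^D\log m)$ bits, whatever the size of the sources. This also gives the sample complexity of learning such latent networks over large finite alphabets, see Remark \ref{rem:finite}.

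\subsubsection{Sharp rates under continuous kernels}

For $L>0$, let $\Pc_G^L$ consist of those $\mu\in\Pc_G$ whose kernels can be chosen such that
\[
\W\big(\mu(dx_k\mid x),\mu(dx_k\mid x')\big)\le L\|x-x'\|\qquad\text{for all $k$ and all }x,x'\in\X_{\pa(k)}.
\]
If the parents of each node are pairwise adjacent, then \cite[Theorem 1.3]{BE} bounds the risk of this class by $C\log(n)\,n^{-1/d_{\rm loc}}$, where $d_{\rm loc}=\max_k(d_{\pa(k)}+\max\{2,d_k\})$.

To state the exact exponent, fix a node $k$. For $U\subseteq\an(k)$, let $\partial U$ be the set of nodes outside $U$ that are parents of a node in $U\cup\{k\}$. Put $\gamma_k:=0$ if $k$ is a root, and otherwise
\begin{equation}\label{eq:gamma}
\gamma_k:=\max_{\emptyset\ne U\subseteq\an(k)}\frac{d_{\pa(k)}-d_{\partial U}}{d_U}.
\end{equation}
In the latter case $0<\gamma_k\le1$, because $\partial\,\an(k)=\emptyset$ and $\pa(k)\subseteq U\cup\partial U$. Define
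\[
\Delta_k:=\begin{cases}d_{\pa(k)}+d_k&\text{if }d_k\ge2,\\ d_{\pa(k)}+2-\gamma_k&\text{if }d_k=1,\end{cases}
\qquad\Delta:=\max_k\Delta_k.
\]
Call $k$ \emph{critical} if $d_k=2$ or $d_k=\gamma_k=1$. Let $l_n:=\log n$ if $\Delta$ is attained at a critical node, and $l_n:=1$ otherwise.

\begin{theorem}\label{thm:lip}
For every directed acyclic graph $G$ and every $L>0$ there are $c,C>0$, depending on $G$, $L$ and $(d_k)_{k\le K}$, such that
\[
c\,n^{-1/\Delta}\le V_{\Pc_G^L}(n)\le C\,l_n\,n^{-1/\Delta}.
\]
\end{theorem}

\begin{proof}
See Theorem \ref{thm:lipupper} and Proposition \ref{prop:liplower}.
\end{proof}

No condition on colliders is needed. The exponent $1/d_{\rm loc}$ is optimal exactly when $d_{\rm loc}$ is attained at a root or at a node with $d_k\ge2$. This covers the graph $1\to2$ with $d_1=d_2=3$ raised in \cite{BE}, whose rate is $n^{-1/6}$. For scalar nodes the exponent is not a local quantity. The scalar chain $1\to\dots\to K$ has $d_{\rm loc}=3$, whereas $\gamma_k=1/(k-1)$ and $\Delta=3-1/(K-1)$. Its rates for $K=3,4,5$ are $n^{-2/5}$, $n^{-3/8}$ and $n^{-4/11}$.

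We do not determine the power of the logarithm in Theorem \ref{thm:main}(iii) or in the critical case of Theorem \ref{thm:lip}. Our estimators search over large sets, and we make no claim of computational efficiency.

\subsubsection{Structure of the paper}

Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds for $\Pc_G$. Section \ref{sec:lip} treats $\Pc_G^L$ and can be read independently. The Appendix states the standard tools we use.

\subsection{Related Literature}

The closest work is \cite{BE}, whose Wasserstein-Lipschitz bound extends a result for Markov chains in \cite{BBBW}. Park, Moon and Kim \cite{PMK} recently found the minimax rate for estimating one Wasserstein-Lipschitz kernel under an integrated conditional loss, and their exponent corresponds to $d_{\rm loc}$. That loss measures the kernel rather than the joint law. Theorem \ref{thm:lip} shows that the two problems have different exponents for scalar nodes. Graph-dependent rates in total variation for Lipschitz densities are proved in \cite{VTA}.

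The sets $\nb(k)$ are the closed neighbourhoods in the unconditional dependence graph of $G$, see \cite{MDMS}. Networks of independent hidden sources are studied in causal inference \cite{Evans} and in quantum foundations \cite{Fritz}. The graph in Theorem \ref{thm:main}(iii) is that of a Bell experiment. Rosset, Gisin and Wolfe \cite{RGW} showed that finite sources represent such a network exactly, with a bound on their size that is of the order of the full joint alphabet. Like them, we use that conditioning on a source does not change the law of the nodes it does not feed. Learning bounds for Bayesian networks whose hidden variables have bounded alphabets appear in \cite{BCD}.

Lemma \ref{lem:cover} combines the sampling argument of Maurey \cite{Pisier} with a second moment computation of the kind used for soft covering and multi-user resolvability \cite{Wyner,Steinberg}. Shared copies of sources also appear in the inflation technique \cite{WSF}. The new point is the pattern in which the copies are shared, which produces the exponent $D$. Hiding information in the fine digits of a conditioning variable is the device behind \cite{SP} and \cite[Theorem 4.2]{BE}, and Proposition \ref{prop:equal} builds on it.

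\subsection{Notation}

\begin{itemize}\setlength\itemsep{0pt}
\item $[m]=\{1,\dots,m\}$. Subscripts $I$ and $1{:}k$ indicate coordinates and marginals. The space $\X_\emptyset$ is a single point.
\item $\|\cdot\|$ is the maximum norm and $|\cdot|_2$ the Euclidean norm.
\item $\TV(\alpha,\beta)=\sup_A|\alpha(A)-\beta(A)|$, and $\KL$ is the relative entropy.
\item $\mathcal A_j$ is the partition of a unit cube into dyadic cells of side $2^{-j}$, and $[x]_j$ is the lower corner of the cell containing $x$. These corners form the \emph{level-$j$ grid}. The grids are nested, $[x]_0=0$, and both $\|x-[x]_j\|$ and $\|[x]_j-[x]_{j-1}\|$ are at most $2^{-j}$.
\item $[\nu]_j$ is the image of the measure $\nu$ under $x\mapsto[x]_j$.
\end{itemize}

\section{Upper bounds for graphical models without continuity}\label{sec:upper}

In this section and the next, $c$ and $C$ are absolute constants. We work with the following latent variable models.

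\begin{definition}
A \emph{network} consists of a finite set $R$ of sources and non-empty sets $R(k)\subseteq R$ for $k\in[K]$. A \emph{law of the network} is the law of a vector
\[
X_k=f_k\big((S_r)_{r\in R(k)}\big),\qquad k\in[K],
\]
where the $f_k$ are measurable and the $S_r$ are independent, with values in arbitrary standard Borel spaces. For $T\subseteq R$ put
\[
\out(T):=\{k:R(k)\cap T\ne\emptyset\},\qquad\nb(k):=\out(R(k)).
\]
The \emph{network of $G$} has the roots of $G$ as sources, and $R(k)$ is the set of roots that are ancestors of $k$. Its laws on $\X$ form the class $\Sc_G$.
\end{definition}

For the network of $G$, the two definitions of $\nb(k)$ agree. Moreover,
\begin{equation}\label{eq:incl}
\Pc_G\subseteq\Sc_G.
\end{equation}
Indeed, any $\mu\in\Pc_G$ is the law of a recursion $X_k=g_k(X_{\pa(k)},\xi_k)$ with independent uniform variables $\xi_k$. Assign each $\xi_l$ to one root in $R(l)$, and let $S_r$ collect the variables assigned to $r$. Then $X_k$ depends only on the $\xi_l$ of its ancestors $l$, and these satisfy $R(l)\subseteq R(k)$.

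The section has two results. The first concerns finite alphabets.

\begin{theorem}\label{thm:finite}
Fix a network and finite alphabets of sizes $m_k\ge2$. Put $m_I:=\prod_{k\in I}m_k$ and
\[
H:=\sum_{k=1}^K|R|^{|R(k)|}\,m_{\nb(k)}\log m_k.
\]
There is an estimator $\hat p$, based on $n$ samples, such that $\E\,\TV(p,\hat p)\le C(H/n)^{1/4}$ for every law $p$ of the network on these alphabets.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $\varepsilon:=(K^{D+1}\log(n)/n)^{1/D}$. Then $V_{\Pc_G}(n)\le C\varepsilon$ if $D\ge5$, and $V_{\Pc_G}(n)\le C\varepsilon\log n$ if $D=4$.
\end{theorem}

\subsection{The covering lemma}

An empirical measure needs about $m_{[K]}$ points to approximate a general $p$ in total variation. We use that many points, but generate them from shared copies of the sources. The sharing is strong enough to make each coordinate cheap to store, and weak enough to preserve the approximation.

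\begin{lemma}\label{lem:cover}
In the setting of Theorem \ref{thm:finite}, for every $J\in\mathbb N$ there is a set $\mathcal C$ of distributions with $\log|\mathcal C|\le JH$ such that every law of the network is within total variation distance $J^{-1/2}$ of an element of $\mathcal C$.
\end{lemma}

\begin{proof}
\emph{Step 1: The construction.} Let $\mathcal I:=\prod_k[m_k]\times[|R|]^R$, with elements $\iota=(i,\lambda)$. Let $\mathcal C$ consist of the laws of all vectors
\[
\big(F_k(j,i_{\nb(k)},\lambda_{R(k)})\big)_{k\in[K]},
\]
where $(j,i,\lambda)$ is uniform on $[J]\times\mathcal I$ and $F_k$ is any table with entries in the $k$-th alphabet. This table has $J\,m_{\nb(k)}|R|^{|R(k)|}$ entries, so $\log|\mathcal C|\le JH$.

Let $p$ be the law of $X=(f_k(S_{R(k)}))_k$. Take independent copies $S_r(j,i_{\out(r)},\lambda_r)$ of $S_r$, one for each $r$ and each value of the displayed arguments. Put
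\[
X_k(j,\iota):=f_k\Big(\big(S_r(j,i_{\out(r)},\lambda_r)\big)_{r\in R(k)}\Big),\qquad
q_j:=\frac1{|\mathcal I|}\sum_{\iota\in\mathcal I}\delta_{X(j,\iota)},\qquad q:=\frac1J\sum_{j=1}^Jq_j.
\]
Since $X_k(j,\iota)$ depends on the index only through $(j,i_{\nb(k)},\lambda_{R(k)})$, the random measure $q$ always belongs to $\mathcal C$. Each $X(j,\iota)$ has law $p$, so $q_1,\dots,q_J$ are i.i.d.\ with mean $p$.

\medskip\noindent
\emph{Step 2: The effect of shared sources.} Fix $T\subseteq R$, put $O:=[K]\setminus\out(T)$, and write $p(x\mid S_T)=\mathbb P(X=x\mid S_T)$. The vector $X_O$ is independent of $S_T$, so $p(x\mid S_T)\le p_O(x_O)$. As $\E\,p(x\mid S_T)=p(x)$, this gives
\begin{equation}\label{eq:chi}
\sum_{x:\,p(x)>0}\frac{\E[p(x\mid S_T)^2]}{p(x)}\le\sum_xp_O(x_O)=m_{\out(T)}.
\end{equation}

\noindent
\emph{Step 3: The second moment.} For $\iota,\iota'\in\mathcal I$, let $T(\iota,\iota')$ be the set of sources for which $X(1,\iota)$ and $X(1,\iota')$ use the same copy. If this set is $T$, then
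\[
\mathbb P\big(X(1,\iota)=X(1,\iota')=x\big)=\E[p(x\mid S_T)^2].
\]
Moreover, $T(\iota,\iota')=T$ forces $\lambda_T=\lambda'_T$ and $i_{\out(T)}=i'_{\out(T)}$. The proportion of such pairs is thus at most $|R|^{-|T|}/m_{\out(T)}$. By \eqref{eq:chi},
\[
\sum_{x:\,p(x)>0}\frac{\E[q_1(x)^2]}{p(x)}\le\sum_{T\subseteq R}|R|^{-|T|}=\Big(1+\frac1{|R|}\Big)^{|R|}\le e.
\]
Hence $\sum_{p(x)>0}\operatorname{Var}(q(x))/p(x)\le(e-1)/J$. The Cauchy--Schwarz inequality yields $\E\,\TV(p,q)\le\frac12\sqrt{(e-1)/J}$, so some realization of $q$ is within $J^{-1/2}$ of $p$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:finite} and \ref{thm:upper}}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We may assume $H\le n$. Lemma \ref{lem:yatracos}, applied to the set from Lemma \ref{lem:cover}, gives an estimator with risk at most $3J^{-1/2}+C\sqrt{JH/n}$. Choose $J=\lceil\sqrt{n/H}\,\rceil$.
\end{proof}

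\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume $\varepsilon\le1/2$. Put $\eta:=\lfloor\log_2(1/\varepsilon)\rfloor$, so that $2^{\eta D}\le n$. Let $\mu\in\Pc_G$ and $1\le j\le\eta$. By \eqref{eq:incl}, $[\mu]_j$ is a law of the network of $G$ with $m_k=2^{jd_k}$, although it need not belong to $\Pc_G$. We have $|R|\le K$, $|R(k)|\le|\nb(k)|\le D$ and $\log m_k\le\log n$. Thus $H/n\le(2^j\varepsilon)^D$, and Theorem \ref{thm:finite} applied to the rounded sample gives $\hat p_j$ with
\[
\E\,\TV([\mu]_j,\hat p_j)\le C(2^j\varepsilon)^{D/4}.
\]
Let $\hat\nu$ minimize $\sum_{j=1}^\eta2^{-j}\TV([\nu]_j,\hat p_j)$ over the probability measures $\nu$ on the level-$\eta$ grid. Since $[\mu]_\eta$ is a competitor, \eqref{eq:dyadic} and the triangle inequality give
\[
\E\,\W(\mu,\hat\nu)\le2^{1-\eta}+4\sum_{j=1}^\eta2^{-j}\,\E\,\TV([\mu]_j,\hat p_j)\le4\varepsilon+C\varepsilon\sum_{j=1}^\eta(2^j\varepsilon)^{D/4-1}.
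\]
As $2^\eta\varepsilon\le1$, the last sum is bounded by an absolute constant if $D\ge5$. It equals $\eta$ if $D=4$.
\end{proof}

\section{Lower bounds without continuity}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Every $G$ satisfies $V_{\Pc_G}(n)\ge c\,n^{-1/D}$. If $G$ is connected and $D<d$, then $V_{\Pc_G}(n)\ge c(\log n/n)^{1/D}$.
\end{theorem}

\subsection{Reduction to networks}

We first show that nothing is lost in the inclusion \eqref{eq:incl}.

\begin{proposition}\label{prop:equal}
For every $G$ and $n$ we have $V_{\Pc_G}(n)=V_{\Sc_G}(n)$. The two classes also have the same weak closure.
\end{proposition}

\begin{proof}
Fix $j,M\in\mathbb N$. For $x_k\in\X_k$ and $t\in[M]^{R(k)}$, choose a point $\Phi_k(x_k,t)$ in the level-$j$ cell of $x_k$. Let it depend only on this cell and on $t$, and use distinct points for distinct $t$. For $t\in[M]^R$ put $\Phi(x,t):=(\Phi_k(x_k,t_{R(k)}))_k$.

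Let $\mu\in\Sc_G$ be given by $(f_k)$ and $(S_r)$. Let $\omega=(S_r^s)_{r\in R,s\in[M]}$ consist of independent copies of the sources, and put $X_k^\omega(t):=f_k((S_r^{t_r})_{r\in R(k)})$. For fixed $\omega$, let $\mu^\omega$ be the law of $\Phi(X^\omega(\tau),\tau)$, where $\tau$ is uniform on $[M]^R$.

The $k$-th coordinate of this vector is a function of $\tau_{R(k)}$ and determines $\tau_{R(k)}$. If $k$ is a root, it is therefore independent of the earlier coordinates. Otherwise $R(k)=\bigcup_{l\in\pa(k)}R(l)$, so it is a function of its parents. Hence $\mu^\omega\in\Pc_G$.

For $A\in\mathcal A_j$, the variable $\mu^\omega(A)$ has mean $\mu(A)$. Its variance is at most $|R|/M$, because $X^\omega(t)$ and $X^\omega(t')$ are independent when $t$ and $t'$ differ in every entry. Consequently
\[
\E\,\W(\mu,\mu^\omega)\le\kappa:=2^{1-j}+2^{jd}\sqrt{|R|/M}.
\]
Together with \eqref{eq:incl}, this proves the claim on closures.

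Now let $E_n$ have risk at most $v$ on $\Pc_G$. Given a sample $X^1,\dots,X^n$ from $\mu$, draw independent copies $\tau^1,\dots,\tau^n$ of $\tau$ and apply $E_n$ to $(\Phi(X^i,\tau^i))_{i\le n}$. With probability at least $1-|R|n^2/M$, the labels $\tau^1_r,\dots,\tau^n_r$ are distinct for every $r$. Given such labels, and with $\omega$ random, $(X^\omega(\tau^i))_{i\le n}$ has law $\mu^{\otimes n}$. Since $\W\le1$, replacing $X^i$ by $X^\omega(\tau^i)$ changes the risk by at most $|R|n^2/M$. After this replacement the input of $E_n$ is, given $\omega$, an i.i.d.\ sample from $\mu^\omega$. Our randomized estimator thus has risk at most $v+\kappa+|R|n^2/M$ at $\mu$.

This estimator does not depend on $\mu$. Averaging it over the labels does not increase its risk, by convexity of $\W$. Let $M\to\infty$ and then $j\to\infty$ to obtain $V_{\Sc_G}(n)\le v$. The reverse inequality is \eqref{eq:incl}.
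\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

By Proposition \ref{prop:equal}, we may use laws from $\Sc_G$. Fix a node $v$ with $d_{\nb(v)}=D$. Each node of $\nb(v)$ shares a source with $v$. We can therefore let any scalar coordinates of $X_{\nb(v)}$ be independent uniform variables, all of which are available to $f_v$. Coordinates not mentioned below are set to zero. An alphabet of size $m$ is identified with $\{0,1/m,\dots,(m-1)/m\}$.

\medskip\noindent
\emph{Step 1: The bound $n^{-1/D}$.} Let $q:=\lceil(32n)^{1/D}\rceil$. Call one scalar coordinate of $X_v$ by the name $B$, and let the other coordinates of $X_{\nb(v)}$ form a uniform vector $Y\in[q]^{D-1}$. Let $S\in[q]$ be an independent uniform variable in a source of $v$. For $b:[q]^D\to\{0,1\}$ put $B:=2S-b(Y,S)\in[2q]$.

Each resulting law has relative entropy $\log2$ with respect to the uniform law of $(Y,B)$. The total variation distance between two of them is the proportion of arguments at which their tables differ. Lemma \ref{lem:fano} gives $V_{\Sc_G}(n)\ge1/(64q)$.

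\medskip\noindent
\emph{Step 2: A larger family.} Suppose that $G$ is connected and $D<d$. Then there are nodes $u\in\nb(v)$ and $w\notin\nb(v)$ that share a source $r'$. Necessarily $u\ne v$. Let $r$ be a source shared by $u$ and $v$. Pick one scalar coordinate from each of $X_u$, $X_v$ and $X_w$, and call them $A$, $B$ and $Z$.

Let $q\ge(2e)^4$ be a prime, and fix $\Lambda\subset\F_q$ with $|\Lambda|=(q-1)/2$. Let the $D-2$ remaining coordinates of $X_{\nb(v)}$ form a uniform vector $Y\in\F_q^{D-2}$ as above. Independently, let $r'$ contain a uniform $Z\in\F_q$, and let $r$ contain a uniform $S=(S_0,S_1)\in\F_q\times\Lambda$. Put
\[
A:=S_0+S_1Z,\qquad B:=b(Y,S_0,S_1),
\]
where $b(y,\cdot,s_1)$ is a permutation of $\F_q$ for each $(y,s_1)$. This defines $\mu_b\in\Sc_G$.

We regard $s$ as a line in the $(z,a)$-plane and $b(y,s)$ as its colour. For each $y$, every colour is used by exactly $|\Lambda|$ lines. An observation shows $y$, a random point on a random line, and the colour of that line.

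\medskip\noindent
\emph{Step 3: Separation.} A table $b$ has $N:=q^{D-1}|\Lambda|\ge q^D/3$ entries. There are $(q!)^{N/q}\ge(q/e)^N$ admissible tables, and at most $2^Nq^{N/2}$ of them differ from a given one in fewer than $N/2$ entries. A greedy choice gives a set $\mathcal B$ of at least $(\sqrt q/(2e))^N\ge q^{N/4}$ tables, any two of which differ in at least $N/2$ entries.

Suppose $\beta:=b(y,s)\ne b'(y,s)$. Then $s$ is not among the $|\Lambda|$ lines that $b'(y,\cdot)$ colours $\beta$, and it meets each of them at most once. Hence the point $(y,z,s_0+s_1z,\beta)$ lies outside the support of $\mu_{b'}$ for more than half of all $z$. Distinct $b,b'\in\mathcal B$ therefore satisfy
\begin{equation}\label{eq:sep}
\TV(\mu_b,\mu_{b'})\ge\frac14,\qquad\W(\mu_b,\mu_{b'})\ge\frac1{4q}.
\end{equation}

\noindent
\emph{Step 4: Relative entropy.} Let $\nu$ be the uniform law on $\F_q^{D+1}$. The density of $\mu_b$ with respect to $\nu$ at $(y,z,a,\beta)$ is $q/|\Lambda|\le3$ times the number of lines through $(z,a)$ that $b(y,\cdot)$ colours $\beta$. Under $\mu_b$, this number counts the line $S$, and it counts each other line of the same colour with probability at most $1/q$. Its mean is thus at most $3/2$. By Jensen's inequality, $\KL(\mu_b\|\nu)\le\log(9/2)\le2$.

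Since $\log|\mathcal B|\ge q^D\log(q)/12$, Lemma \ref{lem:fano} gives $V_{\Sc_G}(n)\ge1/(16q)$ whenever
\begin{equation}\label{eq:q}
q^D\log q\ge96\,n.
\end{equation}
By Bertrand's postulate, we can choose $q$ between $10^3(n/\log n)^{1/D}$ and twice this number. Then $\log q\ge\log(n)/(2D)$, so \eqref{eq:q} holds. \qed

\begin{remark}\label{rem:finite}
Consider any network in which all alphabets have size $m$, and let $D=\max_k|\nb(k)|$. Suppose that $D<K$ and that the relation of sharing a source connects all nodes. Steps 2--4 apply with a prime $q\in[m/2,m]$ when $m$ is large. By \eqref{eq:sep}, \eqref{eq:q} and Theorem \ref{thm:finite}, the number of samples needed to reach a fixed expected total variation error below $1/16$ has the exact order $m^D\log m$ as $m\to\infty$. Without the network structure it has order $m^K$.
\end{remark}

\section{Sharp rates for graphical models with Wasserstein-Lipschitz kernels}\label{sec:lip}

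From now on, constants may depend on $G$, $L$ and $(d_k)_{k\le K}$. For the upper bound we may assume that $K$ independent batches of $n$ observations are available. Put $\eta:=\lceil\log_2(n)/\Delta\rceil$ and $h:=2^{-\eta}$. Let $\M_I$ be the level-$\eta$ grid in $\X_I$, which has $h^{-d_I}$ points. Let $\mathcal N_k$ be the compact set of laws $\prod_{l\le k}\nu_l(x_l\mid x_{\pa(l)})$ on $\M_{1:k}$ whose kernels are $(L+2)$-Lipschitz from $\M_{\pa(l)}$ to $(\Pc(\M_l),\W)$.

\begin{definition}\label{def:est}
Let $\nu^0$ be the trivial law. Given $\nu=\nu^{k-1}\in\mathcal N_{k-1}$, let $(P^i,Y^i)_{i\le n}$ be the observations of $(X_{\pa(k)},X_k)$ in the $k$-th batch. Using only $\nu$ and $(P^i)_{i\le n}$, choose a coupling $\pi(x,i)$ of the $\pa(k)$-marginal of $\nu$ with the uniform law on $[n]$ that is optimal for the cost $\|x-P^i\|$. Keeping the data fixed, draw
\[
Z\sim\nu,\qquad I\sim\pi(\cdot\mid Z_{\pa(k)}),
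\]
and let $\tilde\nu$ be the law of $(Z,Y^I)$. Let $\nu^k$ be a point of $\mathcal N_k$ nearest to $\tilde\nu$ in $\W$. The estimator is $\nu^K$.
\end{definition}

All minimizers are selected measurably, and $\pi(\cdot\mid x)$ is an arbitrary probability vector when $x$ has mass zero.

\begin{theorem}\label{thm:lipupper}
Every $\mu\in\Pc_G^L$ satisfies $\E\,\W(\mu,\nu^K)\le C\,l_n\,n^{-1/\Delta}$.
\end{theorem}

\begin{proposition}\label{prop:liplower}
For every node $k$ we have $V_{\Pc_G^L}(n)\ge c\,n^{-1/\Delta_k}$.
\end{proposition}

Throughout the proofs we fix $k$ and write $p:=d_{\pa(k)}$. The symbols $\sP$ and $\sE$ refer to auxiliary variables such as $(Z,I)$, with the data held fixed.

\subsection{A multiscale coupling}

The next lemma approximates $Z$ by vectors that depend on $Z_U$ only through a coarse rounding. Some care is needed because nodes of $\partial U$ may themselves descend from nodes of $U$.

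\begin{lemma}\label{lem:coupling}
Let $\nu\in\mathcal N_{k-1}$ have kernels $\nu_l$ as above, and let $U\subseteq\an(k)$. There are jointly distributed variables $\xi$ and $Z\sim\nu$, and maps $z^j(u,\xi)\in\M_{1:k-1}$ for $u\in\M_U$ and $0\le j\le\eta$, with the following properties.
\begin{enumerate}
\item[(a)] $Z=z^\eta(Z_U,\xi)$, and $z^j(u,\xi)$ depends on $u$ only through $[u]_j$.
\item[(b)] For $j\ge1$, the increment $\delta_j:=\|z^j-z^{j-1}\|$ satisfies $\sE\,\delta_j(Z_U,\xi)\le C2^{-j}$, and also $\sE\,\delta_j(u,\xi)\le C2^{-j}$ for every fixed $u$.
\item[(c)] $\sP(Z_{U\cup\partial U}=x\mid\xi)\le\prod_{l\in U}\nu_l(x_l\mid x_{\pa(l)})$ for all $x\in\M_{U\cup\partial U}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=(\xi_{l,j})$ consist of independent uniform variables, and go through $l=1,\dots,k-1$. If $l\in U$, put $z_l^j:=[u_l]_j$. If $l\notin U$, use $\xi_{l,0}$ to draw $z_l^0$ from $\nu_l(\cdot\mid z^0_{\pa(l)})$. Then, for $j=1,\dots,\eta$, use $\xi_{l,j}$ to draw $z_l^j$ given $z_l^{j-1}$ according to a fixed optimal coupling of $\nu_l(\cdot\mid z^{j-1}_{\pa(l)})$ and $\nu_l(\cdot\mid z^j_{\pa(l)})$. By induction on $l$, the vectors $z^0,\dots,z^j$ depend only on $\xi$ and $[u]_j$.

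To define $Z$, run the same recursion, but on reaching $l\in U$ draw $u_l$ from $\nu_l(\cdot\mid z^\eta_{\pa(l)})$ with fresh randomness. Put $Z:=z^\eta$. Given everything constructed at earlier nodes, $Z_l$ has law $\nu_l(\cdot\mid Z_{\pa(l)})$. Hence $Z\sim\nu$, and (a) holds.

In both versions of the recursion, $\|z^j_l-z^{j-1}_l\|\le2^{-j}$ for $l\in U$. For $l\notin U$, the variables $(\xi_{l,j})_j$ are independent of the earlier nodes, so
\[
\sE\|z_l^j-z_l^{j-1}\|\le(L+2)\,\sE\|z^j_{\pa(l)}-z^{j-1}_{\pa(l)}\|.
\]
Induction on $l$ gives (b).

Finally, $\sP(Z_U=u\mid\xi)=\prod_{l\in U}\nu_l(u_l\mid z^\eta_{\pa(l)}(u,\xi))$. The probability in (c) vanishes unless $z^\eta(x_U,\xi)$ agrees with $x$ on $\partial U$. In that case it equals the stated product, since $\pa(l)\subseteq U\cup\partial U$ for $l\in U$.
\end{proof}

\subsection{The stochastic error}

In step $k$ of Definition \ref{def:est}, condition on the earlier batches and on $(P^i)_{i\le n}$. Then $\nu$ and $\pi$ are fixed, and the $Y^i$ are independent with laws $\mu^i:=\mu(dx_k\mid P^i)$. In this subsection $\E$ is the expectation over the $Y^i$. Let $\bar\nu$ be the law of $(Z,Y')$, where $Y'\sim\mu^I$ given $(Z,I)$.

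\begin{lemma}\label{lem:stoch}
Let $\kappa_k:=\eta$ if $k$ is critical, and $\kappa_k:=1$ otherwise. Then
\[
\E\,\W(\bar\nu,\tilde\nu)\le Ch+C\kappa_k\,h\,(nh^{\Delta_k})^{-1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Roots and non-scalar nodes.} For $a\in\mathbb R^n$ put $\zeta_a:=\sum_ia_i(\delta_{Y^i}-\mu^i)$. Since $\E[\zeta_a(A)^2]\le\sum_ia_i^2\mu^i(A)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cells}
\E\sum_{A\in\mathcal A_j}|\zeta_a(A)|\le2^{jd_k/2}|a|_2.
\end{equation}
Since $\pi(x,i)\le1/n$, we also have
\begin{equation}\label{eq:weights}
\sE\,|\pi(\cdot\mid Z_{\pa(k)})|_2^2=\sum_{x,i}\pi(x,i)\,\pi(i\mid x)\le\frac{h^{-p}}n.
\end{equation}
Couple $\bar\nu$ and $\tilde\nu$ with the same $Z$, and apply \eqref{eq:dyadic} to the two conditional laws. This yields
\[
\E\,\W(\bar\nu,\tilde\nu)\le2h+\sqrt{h^{-p}/n}\,\sum_{j=1}^\eta2^{j(d_k/2-1)}.
\]
The lemma follows if $d_k\ge2$ or if $k$ is a root.

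\medskip\noindent
\emph{Step 2: Chaining.} Let $d_k=1$ and $p\ge1$. For $0\le\delta\le1$ we have
\begin{equation}\label{eq:local}
\E\sup\Big\{\int g\,d\zeta_a:\ |g|\le\delta,\ g\text{ is $2$-Lipschitz}\Big\}\le C\sqrt\delta\,|a|_2.
\end{equation}
Indeed, for $\delta>0$ choose $j_0$ with $2^{-j_0}\le\delta<2^{1-j_0}$ and write $g(y)=g([y]_{j_0})+\sum_{j>j_0}(g([y]_j)-g([y]_{j-1}))$. By \eqref{eq:cells}, the left side is at most $(\delta2^{j_0/2}+2\sum_{j>j_0}2^{-j/2})|a|_2$.

Let $U$ attain the maximum $\gamma:=\gamma_k$ in \eqref{eq:gamma}. Realize $Z$ as in Lemma \ref{lem:coupling}, and draw $I$ from $\pi(\cdot\mid Z_{\pa(k)})$ given $(Z,\xi)$. Put $Z^j:=z^j(Z_U,\xi)$ and $\delta_0:=1$. For a $1$-Lipschitz $f$ on $\X_{1:k}$ with $f(0)=0$, let $g_0:=f(Z^0,\cdot)$ and $g_j:=f(Z^j,\cdot)-f(Z^{j-1},\cdot)$. Each $g_j$ is $2$-Lipschitz and bounded by $\delta_j(Z_U,\xi)$.

Let $\mathcal F_j$ be any $\sigma$-field of the auxiliary variables for which $Z^0,\dots,Z^j$ are measurable, and put $a^j:=\sP(I=\cdot\mid\mathcal F_j)$. Then
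\[
\int f\,d(\tilde\nu-\bar\nu)=\sum_{j=0}^\eta\sE\int g_j\,d(\delta_{Y^I}-\mu^I)=\sum_{j=0}^\eta\sE\int g_j\,d\zeta_{a^j}.
\]
By Kantorovich--Rubinstein duality, Fubini's theorem and \eqref{eq:local},
\begin{equation}\label{eq:chain}
\E\,\W(\bar\nu,\tilde\nu)\le C\sum_{j=0}^\eta\Theta_j,\qquad\Theta_j:=\sE\Big[\sqrt{\delta_j(Z_U,\xi)}\;|a^j|_2\Big].
\end{equation}

\noindent
\emph{Step 3: Two choices of $\mathcal F_j$.} For $\mathcal F_j=\sigma(\xi,Z)$, Lemma \ref{lem:coupling}(b) and \eqref{eq:weights} give
\begin{equation}\label{eq:fine}
\Theta_j^2\le C2^{-j}h^{-p}/n.
\end{equation}
By Lemma \ref{lem:coupling}(a), we may also take $\mathcal F_j=\sigma(\xi,[Z_U]_j)$. For each of the $2^{jd_U}$ points $u$ of the level-$j$ grid in $\X_U$, put $w_i(u,\xi):=\sP([Z_U]_j=u,\,I=i\mid\xi)$. Then $\Theta_j=\sE\sum_u\sqrt{\delta_j(u,\xi)}\,|w(u,\xi)|_2$, and hence
\[
\Theta_j^2\le\Big(\sum_u\sE\,\delta_j(u,\xi)\Big)\,\sE\sum_{u,i}w_i(u,\xi)^2\le C2^{j(d_U-1)}\,\sE\sum_i\sP(I=i\mid\xi)^2.
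\]
By Lemma \ref{lem:coupling}(c), $\sP(I=i\mid\xi)$ is at most the deterministic number
\[
b_i:=\sum_{x\in\M_{U\cup\partial U}}\pi(i\mid x_{\pa(k)})\prod_{l\in U}\nu_l(x_l\mid x_{\pa(l)}).
\]
Summing first over $i$, then over $x_l$ for $l\in U$ in decreasing order, and last over $x_{\partial U}$, we find $\sum_ib_i=h^{-d_{\partial U}}$. Since $I$ is uniform, $\sE\sum_i\sP(I=i\mid\xi)^2\le\sum_ib_i/n$. Thus
\begin{equation}\label{eq:coarse}
\Theta_j^2\le C2^{j(d_U-1)}h^{-d_{\partial U}}/n.
\end{equation}

\noindent
\emph{Step 4: Summation.} Put $s_j:=2^jh^\gamma$ and recall that $d_{\partial U}=p-\gamma d_U$. Taking the better of \eqref{eq:fine} and \eqref{eq:coarse} for each $j$, we get
\[
\Theta_j^2\le C\,\frac{h^{\gamma-p}}n\,\min\{s_j^{-1},s_j^{d_U-1}\}.
\]
The square roots of these minima have a bounded sum if $d_U\ge2$. If $d_U=1$, their sum is at most $\eta+1$. In that case $\gamma$ is a positive integer, so $\gamma=1$ and $k$ is critical. Since $\sqrt{h^{\gamma-p}/n}=h(nh^{\Delta_k})^{-1/2}$, the lemma follows from \eqref{eq:chain}.
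\end{proof}

\subsection{Proof of Theorem \ref{thm:lipupper}}

Appending an $L$-Lipschitz kernel to two laws multiplies their distance by at most $1+L$. Restricting the kernels of $\mu$ to the grid and rounding their outputs gives $(L+2)$-Lipschitz kernels. By induction, $\mathcal N_k$ therefore contains a law within $Ch$ of $\mu_{1:k}$, and so
\[
\W(\mu_{1:k},\nu^k)\le2\,\W(\mu_{1:k},\tilde\nu)+Ch.
\]
Next, compare both $\mu_{1:k}$ and $\bar\nu$ with the law obtained by appending $\mu(dx_k\mid x_{\pa(k)})$ to $\nu^{k-1}$. By optimality of $\pi$,
\begin{align*}
\W(\mu_{1:k},\bar\nu)&\le(1+L)\,\W(\mu_{1:k-1},\nu^{k-1})+L\,\sE\|Z_{\pa(k)}-P^I\|\\
&\le(1+2L)\,\W(\mu_{1:k-1},\nu^{k-1})+L\,\W\Big(\mu_{\pa(k)},\frac1n\sum_i\delta_{P^i}\Big).
\end{align*}
By \eqref{eq:dyadic}, the last distance has mean at most $2h+n^{-1/2}\sum_{j=1}^\eta2^{j(p/2-1)}$. This is at most $Ch$, because $n^{-1}\le(2h)^\Delta$ and $\Delta\ge\max\{2,p+1\}$. With Lemma \ref{lem:stoch}, the errors $e_k:=\E\,\W(\mu_{1:k},\nu^k)$ thus satisfy $e_0=0$ and
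\[
e_k\le C\big(e_{k-1}+h+\kappa_kh^{1+(\Delta-\Delta_k)/2}\big)\le C(e_{k-1}+l_nh).
\]
Iterate and use $h\le n^{-1/\Delta}$. \qed

\subsection{Proof of Proposition \ref{prop:liplower}}

If $k$ is a root, its marginal is arbitrary, and the claim is the classical bound $c\,n^{-1/\max\{2,d_k\}}$, see \cite[Theorem 4.1]{BE}. So let $p\ge1$. Put $\gamma:=\gamma_k$ if $d_k=1$, and $\gamma:=1$ otherwise. Write $\gamma=a/\ell$ with integers $1\le a\le\ell$. For a large integer $m$, we now let
\[
h:=(2m)^{-\ell},\qquad t:=(2m)^{-a}=h^\gamma.
\]
We look for a law of the ancestors under which parent values at distance of order $h$ belong to points at distance at least of order $t$. For this purpose, leading digits of ancestors are routed into trailing digits of the parents.

\begin{lemma}\label{lem:design}
There are $\rho\in(0,1)$, independent of $m$, and a set $\mathcal Z\subset\X_{\an(k)}$ of $m^{p\ell}$ points with the following properties. The uniform law on $\mathcal Z$ factorizes along $G$ with $L$-Lipschitz kernels, and distinct $z,z'\in\mathcal Z$ satisfy
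\[
\|z-z'\|\ge\rho t,\qquad\|z_{\pa(k)}-z'_{\pa(k)}\|\ge\rho h.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Routing.} A \emph{slot} is a triple $(w,s,j)$ with node $w\in\an(k)$, coordinate $s\in[d_w]$ and position $j\in[\ell]$. Draw an arc from $(w,s,j)$ to $(w',s',j')$ if $w\in\pa(w')$ and $j\le j'$. The \emph{start slots} are those with $j\le a$. The \emph{end slots} are the $p\ell$ slots with $w\in\pa(k)$.

We claim that there are $p\ell$ vertex-disjoint directed paths from start slots to end slots, where a path may consist of one slot. This is clear if $a=\ell$, so let $a<\ell$. By Menger's theorem, it suffices to show that every set $\Sigma$ of slots that meets all such paths has at least $p\ell$ elements.

Call a slot \emph{open} if some path from it to an end slot is disjoint from $\Sigma$. No start slot is open. For $j>a$, let $U_j$ be the set of nodes that have an open slot in a position $\ge j$. Each $w\in U_j\cup\partial U_j$ is a parent of $k$ or of a node of $U_j$. So each slot of $w$ in a position $\le j$ is an end slot or has an arc to an open slot. It is therefore open unless it lies in $\Sigma$.

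It follows that $\Sigma$ contains all start slots of $U_j\cup\partial U_j$, and all slots of $\partial U_j$ in position $j$. Among the sets $U_j$ with $j>a$, let $U$ minimize $d_{\partial U}$. Then
\[
|\Sigma|\ge a(d_U+d_{\partial U})+(\ell-a)d_{\partial U}=\ell(\gamma d_U+d_{\partial U})\ge p\ell.
\]
The last step is \eqref{eq:gamma} if $U\neq\emptyset$, and holds because $\partial\emptyset=\pa(k)$ otherwise. This proves the claim.

\medskip\noindent
\emph{Step 2: Encoding.} Give each path an independent uniform digit in $\{0,\dots,m-1\}$, and write it into all slots of the path. Write $0$ into the other slots. With these digits $\beta(w,s,j)$ and $\lambda:=\min\{1,L/(2\ell)\}$, put
\[
X_{w,s}:=\lambda^w\sum_{j=1}^\ell(2m)^{-j}\beta(w,s,j).
\]
Any two digit strings $\beta,\beta'$ satisfy
\begin{equation}\label{eq:digits}
\max_j\,(2m)^{-j}|\beta_j-\beta'_j|\le2\Big|\sum_j(2m)^{-j}(\beta_j-\beta'_j)\Big|.
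\end{equation}
To see this, look at the first position where they differ and use $(m-1)\sum_{i\ge1}(2m)^{-i}<1/2$. Every path contains a start slot and an end slot. So the range $\mathcal Z$ of $X_{\an(k)}$ has the stated size and separation, with $\rho:=\lambda^K/2$.

Each digit of $X_w$ is zero, or is drawn afresh at $w$, or is copied from a parent without moving to an earlier position. Fix the fresh digits. By \eqref{eq:digits}, and since parents have smaller indices, $X_w$ is then a $2\ell\lambda$-Lipschitz function of the attainable values of $X_{\pa(w)}$. Extend each of its coordinates to $\X_{\pa(w)}$ with the same Lipschitz constant, and truncate to $[0,1]$. Averaging over the fresh digits gives an $L$-Lipschitz kernel.
\end{proof}

It remains to perturb the kernel of $k$. As $1/t$ is even, the grid $\{0,t,\dots,1-t\}^{d_k}$ splits into $M:=t^{-d_k}/2$ pairs $(y_b^+,y_b^-)$ of points at distance $t$. For $\sigma:\mathcal Z\times[M]\to\{-1,1\}$ and $x\in\X_{\pa(k)}$, put
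\[
\psi_b(x):=\sum_{z\in\mathcal Z}\sigma(z,b)\Big(1-\frac{2\|x-z_{\pa(k)}\|}{\rho h}\Big)_+,\qquad\theta:=\min\{1,L\}\,\frac{\rho h}{2t}.
\]
At most one summand is non-zero at any $x$. So $|\psi_b|\le1$, and $\psi_b$ is $4/(\rho h)$-Lipschitz. Let the kernel of $k$ give mass $(1\pm\theta\psi_b(x))/(2M)$ to $y_b^\pm$. Moving mass within pairs shows that its Lipschitz constant is at most $2t\theta/(\rho h)\le L$. Let $X_{\an(k)}$ be uniform on $\mathcal Z$, and set all nodes outside $\an(k)\cup\{k\}$ to zero. This defines $\mu_\sigma\in\Pc_G^L$.

All $\mu_\sigma$ are supported on one $\rho t$-separated set. Their densities with respect to the uniform law on this set are $1\pm\theta$, so their relative entropies are at most $\theta^2$. Let $N:=|\mathcal Z|M$. If $\sigma$ and $\sigma'$ differ in at least $N/8$ entries, then $\TV(\mu_\sigma,\mu_{\sigma'})\ge\theta/8$, and so $\W(\mu_\sigma,\mu_{\sigma'})\ge\rho t\theta/8\ge ch$. Moreover,
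\[
N/\theta^2\ge c\,h^{-p-2}\,t^{2-d_k}=c\,h^{-\Delta_k}.
\]
Let $m$ be the smallest integer with $h^{-\Delta_k}\ge C_0n$. For a large constant $C_0$ we have $N\ge32$ and $n\theta^2\le N\log(2)/32$. Lemma \ref{lem:fano} then gives $V_{\Pc_G^L}(n)\ge ch\ge c'n^{-1/\Delta_k}$. \qed

\begin{thebibliography}{99}\small

\bibitem{BBBW} J.~Backhoff, D.~Bartl, M.~Beiglb\"ock and J.~Wiesel. Estimating processes in adapted Wasserstein distance. \emph{Ann. Appl. Probab.} 32, 2022.

\bibitem{BE} D.~Bartl and S.~Eckstein. Fast Wasserstein rates for estimating probability distributions of probabilistic graphical models. arXiv:2510.09270.

\bibitem{BCD} J.~Brustle, Y.~Cai and C.~Daskalakis. Multi-item mechanisms without item-independence: learnability via robustness. arXiv:1911.02146.

\bibitem{CNR} S.~Chewi, J.~Niles-Weed and P.~Rigollet. \emph{Statistical Optimal Transport}. arXiv:2407.18163.

\bibitem{DL} L.~Devroye and G.~Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.

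\bibitem{Dudley} R.~M. Dudley. The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} 40, 1969.

\bibitem{Evans} R.~J. Evans. Graphs for margins of Bayesian networks. arXiv:1408.1809.

\bibitem{Fritz} T.~Fritz. Beyond Bell's theorem: correlation scenarios. \emph{New J. Phys.} 14, 2012.

\bibitem{MDMS} A.~Markham, D.~Deligeorgaki, P.~Misra and L.~Solus. A transformational characterization of unconditionally equivalent Bayesian networks. arXiv:2203.00521.

\bibitem{PMK} S.~Park, K.-S. Moon and H.~Kim. Minimax rates for conditional generative learning under Wasserstein loss. arXiv:2610.35490.

\bibitem{Pisier} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

\bibitem{RGW} D.~Rosset, N.~Gisin and E.~Wolfe. Universal bound on the cardinality of local hidden variables in networks. arXiv:1709.00707.

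\bibitem{SP} R.~D. Shah and J.~Peters. The hardness of conditional independence testing and the generalised covariance measure. \emph{Ann. Statist.} 48, 2020.

\bibitem{Steinberg} Y.~Steinberg. Resolvability theory for the multiple-access channel. \emph{IEEE Trans. Inform. Theory} 44, 1998.

\bibitem{Tsybakov} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{VTA} R.~A. Vandermeulen, W.~M. Tai and B.~Aragam. Breaking the curse of dimensionality in structured density estimation. arXiv:2410.07685.

\bibitem{WSF} E.~Wolfe, R.~W. Spekkens and T.~Fritz. The inflation technique for causal inference with latent variables. \emph{J. Causal Inference} 7, 2019.

\bibitem{Wyner} A.~D. Wyner. The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory} 21, 1975.

\end{thebibliography}

\appendix
\section{Supplementary facts}

The following dyadic bound goes back to \cite{Dudley}. Probability measures $\alpha,\beta$ on a unit cube satisfy, for every $\eta\ge0$,
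\begin{equation}\label{eq:dyadic}
\W(\alpha,\beta)\le2^{1-\eta}+2\sum_{j=1}^\eta2^{-j}\,\TV([\alpha]_j,[\beta]_j).
\end{equation}
To prove it, write a $1$-Lipschitz $f$ as
\[
f(x)=f(0)+\sum_{j=1}^\eta\big(f([x]_j)-f([x]_{j-1})\big)+\big(f(x)-f([x]_\eta)\big)
\]
and integrate against $\alpha-\beta$. If the cube has dimension $r$ and $\beta$ is the empirical measure of $n$ samples from $\alpha$, then $\E\,\TV([\alpha]_j,[\beta]_j)\le\frac12\sqrt{2^{jr}/n}$.

The next lemma is the guarantee for Yatracos' minimum distance estimate \cite[Theorem 6.3]{DL}, combined with Hoeffding's maximal inequality over the at most $|\mathcal C|^2$ sets that the estimate compares.

\begin{lemma}\label{lem:yatracos}
For every finite family $\mathcal C$ of distributions on a finite set, there is an estimator $\hat p$ such that, given $n$ samples from any distribution $p$ on that set,
\[
\E\,\TV(p,\hat p)\le3\min_{q\in\mathcal C}\TV(p,q)+C\sqrt{\log(2|\mathcal C|)/n},
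\]
where $C$ is an absolute constant.
\end{lemma}

In the following lemma, (a) is Fano's inequality and (b) is the Varshamov--Gilbert bound, see \cite[Chapter 2]{Tsybakov}. Part (c) is immediate from the coupling formula for $\TV$.

\begin{lemma}\label{lem:fano}
\begin{enumerate}
\item[(a)] Let $\mu_1,\dots,\mu_M\in\mathcal Q$, with $M\ge16$, have pairwise distances at least $s$ in $\W$. If some probability measure $\nu$ satisfies $n\,\KL(\mu_i\|\nu)\le\frac14\log M$ for all $i$, then $V_{\mathcal Q}(n)\ge s/4$. The same holds with $\TV$ in place of $\W$ as distance and loss.
\item[(b)] For $N\ge8$, there are at least $2^{N/8}$ binary strings of length $N$, any two of which differ in at least $N/8$ places.
\item[(c)] Probability measures supported on a common $\rho$-separated set satisfy $\W\ge\rho\,\TV$.
\end{enumerate}
\end{lemma}

Finally, we identify the graph in Theorem \ref{thm:main}(iii).

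\begin{lemma}\label{lem:small}
If $G$ is connected and $D<d$, then $D\ge4$. Equality holds only for the graph $a\to v\leftarrow b\to u\leftarrow c$ with five scalar nodes.
\end{lemma}

\begin{proof}
Choose $v$ such that $R(v)$ is maximal under inclusion. Since $D<d$, we have $R(v)\ne R$. Adjacent nodes share a root and $G$ is connected, so some $R(u)$ meets both $R(v)$ and its complement. By maximality, there are roots
\[
a\in R(v)\setminus R(u),\qquad b\in R(u)\cap R(v),\qquad c\in R(u)\setminus R(v).
\]
The nodes $u$ and $v$ are distinct and are not roots. Moreover, $\nb(v)\supseteq\{a,b,u,v\}$ and $\nb(u)\supseteq\{b,c,u,v\}$. Hence $D\ge4$.

If $D=4$, both inclusions are equalities and all five nodes are scalar. A node adjacent to one of the five lies in $\nb(u)\cup\nb(v)$, so $G$ has no other nodes. There is no edge between $u$ and $v$, because $R(u)$ and $R(v)$ are incomparable. This determines $G$.
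\end{proof}

\end{document}
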